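\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\ee}{\mathbf e}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\tP}{\widetilde P}
\newcommand{\tG}{\widetilde G}

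\title{No loss of mass at infinity for the 3D isentropic compressible Navier--Stokes equations with gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of finite mass and finite energy to the isentropic compressible Navier--Stokes equations in an exterior domain or in $\R^3$, with adiabatic exponent $\gamma>\frac32$. The gas is attracted by a fixed potential that behaves at infinity like $|\xx|^{-a}$, $0<a\le1$. This includes the Newtonian field of a planet. With no assumption of smallness, symmetry or bounded density, we obtain the following.
\begin{itemize}
\item No mass escapes to infinity, however large the initial energy is.
\item If the upper level sets of the potential are connected, the density converges in $L^1$ to the hydrostatic state \emph{with the same mass}. This determines the limit in the theorem of Feireisl and Petzeltov\'a (Arch. Ration. Mech. Anal. 150 (1999), 77--96), whose mass was only known not to exceed the initial one.
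\item The moment $\int\rho\ln(2+|\xx|)\dd\xx$ stays bounded if it is finite initially.
\end{itemize}
The proof rests on a Lyapunov functional built from the inverse Lam\'e operator, on the damping of high densities by the pressure, and on a weighted positivity property of the Stokes operator for central forces. The Newtonian exponent is the endpoint of this positivity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\Omega\subset\R^3$ be a domain whose complement is compact, possibly empty. A viscous isentropic gas in $\Omega$, attracted by a fixed body, is governed by
\begin{align}\label{1.1}
\begin{cases}
\rho_t+\divv(\rho\uu)=0,\\
(\rho\uu)_t+\divv(\rho\uu\otimes\uu)-\mu\Delta\uu-(\mu+\lambda)\nabla\divv\uu+\nabla P=\rho\nabla\Phi,
\end{cases}
\end{align}
with the initial data
\begin{align}\label{1.2}
(\rho,\rho\uu)|_{t=0}=(\rho_0,\rho_0\uu_0),\qquad 0<M:=\int_\Omega\rho_0\dd\xx<\infty,
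\end{align}
and the boundary and far-field conditions
\begin{align}\label{1.3}
\uu|_{\partial\Omega}=\mathbf 0,\qquad(\rho,\uu)\to(0,\mathbf 0)\ \text{ as }|\xx|\to\infty.
\end{align}
The unknowns are the density $\rho$ and the velocity $\uu$. The pressure is $P=\rho^\gamma$, the potential $\Phi=\Phi(\xx)$ is given, and the constant viscosities satisfy $\mu>0$ and $2\mu+3\lambda\ge0$.

Global weak solutions with large data were constructed by Lions \cite{Lions} and, for all $\gamma>\frac32$, by Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}; see \cite{NSbook} for unbounded domains. Their stabilization was studied by Novotn\'y--Stra\v skraba \cite{NS} and Feireisl--Petzeltov\'a \cite{FP}. The latter work is the closest to ours. It covers unbounded domains and shows that, when the upper level sets of $\Phi$ are connected, the density converges in $L^\gamma$ to a hydrostatic state $\rho_s$. Such states form a family parametrized by their mass. In a bounded domain, conservation of mass selects the limit. In an unbounded domain, convergence in $L^\gamma$ gives only
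\begin{align}\label{1.4}
\int_\Omega\rho_s\dd\xx\le M,
\end{align}
because part of the gas may spread out to infinity. For rapidly decaying potentials the hydrostatic states have bounded mass, and \eqref{1.4} is then strict for large $M$. For the Newtonian potential and $\gamma>\frac43$ there is a hydrostatic state of every mass, so this obstruction is absent.

Later progress has been made in settings where this difficulty does not arise. In bounded domains, exponential convergence of weak solutions was proved by Peng--Shi--Wu \cite{PSW} without force and by Kang--Peng--Xiong \cite{KPX} with large potential forces, and it was made uniform over solutions by Song--Xiong \cite{SX}. In $\R^3$, Ni--Wang--Zhang \cite{NWZ} obtained optimal rates for strong solutions near a nonconstant stationary state. For a finite mass of gas under gravity, convergence to the equilibrium of the same mass has been established for spherically symmetric free boundary problems; see \cite{MOM,DZ,LXZ}. A similar lack of mass confinement for aggregation-diffusion equations in three dimensions is discussed by Carrillo--Hittmeir--Volzone--Yao \cite{CHVY}.

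Without force, all the mass does spread out. Li--Xin \cite{LiXin} proved decay rates for classical solutions of small energy. Wu--Zhong \cite{WZ} treated large classical solutions with bounded density, and obtained $\|P(t)\|_{L^\infty}\le C(1+t)^{-1}$. They pair the momentum equation with $\nabla\Delta^{-1}P$ to build a Lyapunov functional, and they use the effective viscous flux of Hoff and Lions \cite{Hoff,Lions} to turn the pressure into a damping term for the density, in the spirit of Desjardins \cite{Des}.

This leaves the question of what happens when pressure and gravity compete at infinity. \emph{Can a viscous atmosphere escape from the Newtonian field of its planet, or does equality always hold in \eqref{1.4}?} To our knowledge this has remained open for solutions without symmetry. We adapt the two devices of \cite{WZ} to show that equality always holds.

\subsection{Main results}

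We write $r=|\xx|$, $\om=\xx/r$, $B_L=\{r<L\}$ and $\nu=2\mu+\lambda$, so that $\nu>\mu$. The space $D^1_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2}$. Functions on $\Omega$ are extended by zero, and spatial integrals are over $\R^3$ unless otherwise indicated. The Leray projector is denoted by $\mathcal P$, and $\mathcal S=\mathcal P(-\Delta)^{-1}$ is the solution operator of the Stokes system in $\R^3$. We also set
\[
D(t)=\|\nabla\uu(t)\|_{L^2},\qquad
\mathcal B(\uu,\vv)=\int\big(\mu\nabla\uu:\nabla\vv+(\mu+\lambda)\divv\uu\,\divv\vv\big)\dd\xx .
\]

We assume that $\Phi\in W^{1,\infty}(\Omega)$ and that, for some $g>0$, $0<a\le1$ and $\sigma>0$,
\begin{align}\label{1.5}
\nabla\Phi=-g\,r^{-1-a}\om+O(r^{-1-a-\sigma})\quad\text{as }r\to\infty .
\end{align}
We normalize $\Phi$ to vanish at infinity. The Newtonian potential of any body with bounded, compactly supported density satisfies \eqref{1.5} with $a=\sigma=1$.

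\begin{Definition}
A pair $(\rho,\uu)$ is a weak solution of \eqref{1.1}--\eqref{1.3} if the following hold.

(i) $0\le\rho\in C([0,\infty);L^1(\Omega))$, $\rho(0)=\rho_0$, and $\uu\in L^2_{\rm loc}([0,\infty);D_0^1(\Omega))$.

(ii) Equation \eqref{1.1}$_1$ holds in $\mathcal D'((0,\infty)\times\R^3)$, and so does
\[
B(\rho)_t+\divv(B(\rho)\uu)=(B(\rho)-\rho B'(\rho))\divv\uu
\]
for every $B\in C^1([0,\infty))$ that is constant for large arguments.

(iii) Equation \eqref{1.1}$_2$ holds in $\mathcal D'((0,\infty)\times\Omega)$.

(iv) The initial energy $E_0$ is finite and, for almost every $t>0$,
\[
\int\Big(\frac12\rho|\uu|^2+\frac{P}{\gamma-1}-\rho\Phi\Big)(t)\dd\xx+\int_0^t\mathcal B(\uu,\uu)\dd s\le E_0 .
\]
\end{Definition}

Our first theorem excludes any escape of mass.

\begin{Theorem}\label{thm1}
Let $\gamma>\frac32$, let $\Phi$ satisfy \eqref{1.5}, and let $(\rho,\uu)$ be any weak solution of \eqref{1.1}--\eqref{1.3}.

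(1) {\bf (No loss of mass)} We have
\begin{align}\label{1.6}
\lim_{L\to\infty}\ \sup_{t\ge0}\int_{r\ge L}\rho(\xx,t)\dd\xx=0 .
\end{align}

(2) {\bf (Logarithmic moment)} If $\int\rho_0\ln(2+r)\dd\xx<\infty$, then there are constants $C$ and $R_0$ such that
\begin{align}\label{1.7}
\sup_{t\ge0}\int\rho(\xx,t)\ln(2+r)\dd\xx\le C,\qquad
\frac1t\int_0^t\!\!\int_{r\ge R_0}\rho\dd\xx\dd s\le\frac{C}{\ln t}\quad(t\ge2).
\end{align}
\end{Theorem}

\begin{Remark}
There is no restriction on $E_0$, so the whole gas may start above the escape velocity. Part (1) requires no moment of $\rho_0$. The constant $C$ in \eqref{1.7} comes from a compactness argument and may depend on the solution.
\end{Remark}

A \emph{hydrostatic state} is a function $0\le\varrho\in L^1(\Omega)\cap L^\gamma(\Omega)$ with $\nabla\varrho^\gamma=\varrho\nabla\Phi$ in $\mathcal D'(\Omega)$. Our second theorem identifies the limit.

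\begin{Theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)$ converges in $L^1(\Omega)$ to a hydrostatic state of mass $M$. If the sets $\{\xx\in\Omega:\Phi(\xx)>c\}$, $c\in\R$, are connected or empty, then
\begin{align}\label{1.8}
\lim_{t\to\infty}\|\rho(t)-\rho_M\|_{L^q}=0\quad(1\le q<\gamma),\qquad
\rho_M=\Big(\frac{\gamma-1}{\gamma}(\Phi-c_M)_+\Big)^{\frac1{\gamma-1}},
\end{align}
where $c_M>0$ is the unique constant for which $\int_\Omega\rho_M\dd\xx=M$.
\end{Theorem}

\begin{Remark}
For a spherical planet, $\Omega=\{r>r_0\}$ and $\Phi=g/r$. Every weak solution then converges to the compactly supported polytropic atmosphere of mass $M$.
\end{Remark}

\begin{Remark}
Some restriction on the decay of $\Phi$ is necessary. If $\Omega=\{r>r_0\}$ and $\Phi=r^{-a}$ with $a>3(\gamma-1)$, the hydrostatic states have bounded mass, so \eqref{1.6} fails for large $M$. We do not know what happens for $1<a\le3(\gamma-1)$; our method stops at the Newtonian exponent (see Remark \ref{rem3}). The self-gravitation of the gas is not considered here.
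\end{Remark}

\subsection{Strategy of the proofs}

Since $\Phi$ is bounded, the energy does not confine the mass. The finiteness of $\int_0^\infty D^2\dd t$ is not enough either. It allows displacements of size $o(t^{1/2})$, while dimensional analysis suggests that a cloud of size $L$ needs a time of order $L^4$ to fall in a Newtonian field. Moreover, gas that falls sets the surrounding gas in motion and can lift it. We therefore look for a second Lyapunov functional, one that grows at infinity.

Neglect pressure and inertia for a moment, and take $\Phi=1/r$. Then $\uu=\mathcal L^{-1}\mathbf f$, where $\mathbf f=-\rho r^{-2}\om$ and $\mathcal L=-\mu\Delta-(\mu+\lambda)\nabla\divv$. Hence, formally,
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\ln r\dd\xx=-\int r\,\mathbf f\cdot\mathcal L^{-1}\mathbf f\dd\xx,\qquad
\mathcal L^{-1}=\frac1\nu(-\Delta)^{-1}+\Big(\frac1\mu-\frac1\nu\Big)\mathcal S .
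\]
Our main observation is that both parts of this quadratic form are nonnegative \emph{when $\mathbf f$ is a central force}. For $(-\Delta)^{-1}$ this is classical. For $\mathcal S$, the poloidal reduction used in convection theory \cite{Cha} leads to the weighted positivity of $\Delta^2$, of the kind studied by Mayboroda--Maz'ya \cite{MM}.

To exploit this for weak solutions we follow the construction in \cite[Lemma 5.1]{WZ}, with $\nabla\Delta^{-1}P$ replaced by $\mathcal L^{-1}$ applied to a weighted and truncated force. The inertial terms are then of order $D^2$, up to a bounded time derivative. The pressure is not a lower order term, so we add a weighted internal energy to the functional and truncate it at a density $\kappa(r)$ that decays at infinity. Above this level the pressure dominates the gravitational part of the effective viscous flux, and the truncation error has a good sign. This is an integrated form of the damping used in \cite{WZ}, and it replaces the upper bound for the density assumed there.

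Finally, the multiplier has to be cut off away from the planet. The resulting errors are supported in an annulus and must be integrable in time. We prove this by a De Giorgi iteration, based on the pointwise positivity of the Oseen kernel.

\subsection{Structure of the paper}

Section \ref{sec2} gathers basic facts on test functions, potentials and hydrostatic states. Section \ref{sec3} contains the local estimates, the weighted estimates for the Lam\'e system, and the Lyapunov functional. The two theorems are deduced in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We fix a weak solution. Constants $C$ may depend on it and on the parameters of the problem, but not on time. Since $\rho\uu\in L^\infty_{\rm loc}([0,\infty);L^1)$, the mass is conserved. The energy inequality and Fatou's lemma then give
\begin{align}\label{2.1}
\sup_{t\ge0}\|\rho\|_{L^1\cap L^\gamma}+\operatorname*{ess\,sup}_{t>0}\|\rho\uu\|_{L^1}+\int_0^\infty D^2\dd t\le C .
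\end{align}
Define $m\in[6,\infty)$ by $\frac1m=\frac23-\frac1{\min(\gamma,2)}$, and let $m'$ be its conjugate exponent. From $\|\uu\|_{L^6}\le CD$ we get
\begin{align}\label{2.2}
\|\rho\uu\|_{L^1\cap L^{6/5}}\le CD,\qquad\|\rho|\uu|^2\|_{L^1\cap L^{m'}}\le CD^2 .
\end{align}
We often use the elementary bounds
\begin{align}\label{2.3}
\|r^{-j}*f\|_{L^\infty}\le C\|f\|_{L^1}^{1-j/3}\|f\|_{L^\infty}^{j/3},\qquad j=1,2 .
\end{align}

\begin{Lemma}\label{lem2.1}
Let $H\in C^1(\R^3\times[0,\infty))$ satisfy, for some $\Gamma\ge1$,
\[
|H(\xx,z)|+|zH_z(\xx,z)|+\Gamma^{-1}|\nabla_{\xx}H(\xx,z)|\le C\min(z,1).
\]
Then, with $H$ and its partial derivatives evaluated at $(\xx,\rho)$,
\begin{align}\label{2.4}
\partial_tH+\divv(H\uu)=\nabla_\xx H\cdot\uu+(H-\rho H_z)\divv\uu .
\end{align}
Let $Z$ be obtained from $H(\cdot,\rho)$ by a Fourier multiplier that is smooth away from the origin and homogeneous of degree $-1$ or $-2$. Then
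\begin{align}\label{2.5}
\|Z\|_{L^6\cap L^\infty}+\|\nabla Z\|_{L^2\cap L^m}\le C,\qquad\|Z_t\|_{L^6}\le C\Gamma D .
\end{align}
\end{Lemma}
\begin{proof}
Identity \eqref{2.4} holds for finite sums of products $\varphi(\xx)B(z)$, with $B$ as in the definition of a weak solution. By approximation in $C^1$, it holds whenever $H$ is independent of $z$ for large $z$. The general case follows by truncation in $z$ and dominated convergence.

The function $\min(\rho,1)$ is bounded in $L^1\cap L^\infty$. Hence $H$ is bounded in $L^1\cap L^\infty$, $\|H\uu\|_{L^2\cap L^6}\le CD$, and the right side of \eqref{2.4} has norm at most $C\Gamma D$ in $L^{6/5}\cap L^2$. Now \eqref{2.5} follows from \eqref{2.3} and the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities.
\end{proof}

\begin{Lemma}\label{lem2.2}
Let the vector field $\phi$ vanish for $t$ outside a compact subset of $(0,\infty)$ and for $\xx$ in a neighborhood of $\R^3\setminus\Omega$. Suppose that $\phi\in L^\infty_t(L^6\cap L^\infty)$, $\divv\phi\in L^\infty_{t,\xx}$, $\nabla\phi\in L^\infty_t(L^2\cap L^m)$ and $\phi_t\in L^2_tL^6$. Then
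\begin{align}\label{2.6}
\int\mathcal B(\uu,\phi)\dd t=\iint\big(P\divv\phi+\rho\nabla\Phi\cdot\phi+\rho\uu\cdot\phi_t+\rho\uu\otimes\uu:\nabla\phi\big)\dd\xx\dd t .
\end{align}
In particular,
\begin{align}\label{2.7}
\Big|\iint\big(P\divv\phi+\rho\nabla\Phi\cdot\phi\big)\dd\xx\dd t\Big|
\le C\int\big(D\|\nabla\phi\|_{L^2}+D\|\phi_t\|_{L^6}+D^2\|\nabla\phi\|_{L^m}\big)\dd t .
\end{align}
\end{Lemma}
\begin{proof}
Multiply $\phi$ by a cutoff $\chi(\xx/L)$ and mollify. The mollification is removed by \eqref{2.1} and \eqref{2.2}, since the divergence converges boundedly almost everywhere. The cutoff is removed because $|\phi||\nabla(\chi(\cdot/L))|\to0$ in $L^\infty_{t,\xx}$ and in $L^2_{t,\xx}$. Estimate \eqref{2.7} follows from \eqref{2.2}.
\end{proof}

For $f\ge0$ we denote the $\dot H^{-1}$ norm by
\[
\|f\|_*^2=\int f\,(-\Delta)^{-1}f\dd\xx=\iint\frac{f(\xx)f(\yy)}{4\pi|\xx-\yy|}\dd\xx\dd\yy .
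\]
It is increasing in $f$, and
\begin{align}\label{2.8}
\|f\|_*\le C\|f\|_{L^{6/5}},\qquad\int f|w|\dd\xx\le\|f\|_*\|\nabla w\|_{L^2}\quad(w\in D_0^1(\R^3)).
\end{align}
If $f$ is supported in a ball of radius $L$ and $B'$ is the concentric ball of radius $2L$, a cutoff gives
\begin{align}\label{2.9}
\int f|w|\dd\xx\le C\|f\|_*\big(\|\nabla w\|_{L^2(B')}+L^{-1}\|w\|_{L^2(B')}\big),\qquad\|f\|_{L^1}\le CL^{1/2}\|f\|_* .
\end{align}

\begin{Lemma}\label{lem2.3}
Let $0\le f\in L^1\cap L^\infty$, let $\ee$ be a unit vector, and put $Z=\mathcal S(f\ee)$. Then $\divv Z=0$, $\|\nabla Z\|_{L^2}\le\|f\|_*$, and
\[
|Z|\le(-\Delta)^{-1}f,\qquad\ee'\cdot Z\ge\tfrac14(-\Delta)^{-1}f\quad\text{whenever }|\ee'-\ee|\le\tfrac14 .
\]
\end{Lemma}
\begin{proof}
The first two claims follow from the definition of $\mathcal S$. Its kernel is the Oseen tensor $\frac1{8\pi r}(I+\om\otimes\om)$, whose eigenvalues lie between $\frac1{8\pi r}$ and $\frac1{4\pi r}$. Hence $|Z|\le(-\Delta)^{-1}f$ and $\ee\cdot Z\ge\frac12(-\Delta)^{-1}f$.
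\end{proof}

\begin{Lemma}\label{lem2.4}
There is $R_1$ such that every hydrostatic state of mass at most $M$ vanishes for $r\ge R_1$. If the sets $\{\Phi>c\}$ are connected or empty, then $\rho_M$ is the only hydrostatic state of mass $M$.
\end{Lemma}
\begin{proof}
Let $\varrho$ be a hydrostatic state. Then $\varrho^\gamma\in W^{1,\gamma}_{\rm loc}\subset L^3_{\rm loc}$, so $\varrho^\gamma\in W^{1,3\gamma}_{\rm loc}$ and $\varrho$ is continuous. On each component $O$ of $\{\varrho>0\}$ we have $\frac\gamma{\gamma-1}\varrho^{\gamma-1}=\Phi-c$ for some constant $c$. As $\Phi=c$ on $\partial O\cap\Omega$, the set $O$ is a component of $\{\Phi>c\}$.

By \eqref{1.5} there is $r_1$ such that, for $r\ge r_1$, the function $\Phi$ decreases along rays and $\frac12\le\frac agr^a\Phi\le2$. Suppose that $O$ contains a point $\xx_0$ with $L=|\xx_0|$ large. Then $c<\frac{2g}aL^{-a}$. So $O$ contains the radial segment from $\xx_0$ to $\{r=r_1\}$, and hence the shell $\{r_1<r<8^{-1/a}L\}$, on which $\Phi-c\ge\frac{2g}aL^{-a}$. It follows that $M\ge C^{-1}L^{3-a/(\gamma-1)}$. The exponent is positive, so $L$ is bounded.

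If the upper level sets are connected, then $O=\{\Phi>c\}$. These sets are nested, so there is only one component, and $c>0$ because it is bounded. The corresponding mass is continuous and strictly decreasing in $c\in(0,\sup\Phi)$, with range $(0,\infty)$.
\end{proof}

\section{A priori estimates}\label{sec3}

\subsection{Local estimates}

We begin with a localized identity for the effective viscous flux.

\begin{Lemma}\label{lem3.1}
Let $\theta\in C_c^\infty(0,\infty)$ and $\zeta\in C_c^\infty(\Omega)$ take values in $[0,1]$, and let $B\in C^1$ satisfy $|B(z)|+|zB'(z)|\le C\min(z,1)$. Put $\vv=\nabla\Delta^{-1}(\zeta B(\rho))$ and $\Gamma=1+\|\theta'\|_{L^\infty}+\|\nabla\zeta\|_{L^3\cap L^\infty}$. Then
\begin{align}\label{3.1}
\Big|\iint\theta^2\big(\zeta^2PB(\rho)+P\vv\cdot\nabla\zeta+\zeta\rho\nabla\Phi\cdot\vv\big)\dd\xx\dd t\Big|
\le C\Gamma\int_{\supp\theta}\big(D^2+D\theta\|\zeta B(\rho)\|_{L^2}\big)\dd t .
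\end{align}
\end{Lemma}
\begin{proof}
Take $\phi=\theta^2\zeta\vv$ in \eqref{2.7}. Since $\|\vv\|_{L^6}+\|\nabla\vv\|_{L^2}\le C\|\zeta B(\rho)\|_{L^2}$, Lemma \ref{lem2.1} gives
\[
\|\nabla\phi\|_{L^2}+\|\phi_t\|_{L^6}\le C\Gamma\big(\theta\|\zeta B(\rho)\|_{L^2}+D\big),\qquad\|\nabla\phi\|_{L^m}\le C\Gamma.\qedhere
\]
\end{proof}

From now on we write
\[
b=b(\rho)=\frac{P}{1+P},\qquad q=\frac\rho{1+\rho}.
\]
These functions satisfy
\begin{align}\label{3.2}
P=b+Pb,\qquad b^2\le Pb,\qquad b\le b^{1/\gamma}\le\min(\rho,1)\le2q,\qquad\rho+P\le4(q+Pb).
\end{align}
The next lemma is an interior version of the compactness argument of \cite{FP,NS}. We include its proof for completeness.

\begin{Lemma}\label{lem3.2}
Let $t_n\to\infty$ and $\rho_n(t)=\rho(t_n+t)$. There are a subsequence and a hydrostatic state $\varrho$ of mass at most $M$ such that, for every compact $K\subset\Omega$,
\[
\sup_{|t|\le2}\|\rho_n(t)-\varrho\|_{L^1(K)}+\|\rho_n^\gamma-\varrho^\gamma\|_{L^1((-2,2)\times K)}\to0 .
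\]
\end{Lemma}
\begin{proof}
We work on the interval $(-3,3)$, on which $D(t_n+\cdot)\to0$ in $L^2$. Write $P_n=\rho_n^\gamma$ and $b_n=b(\rho_n)$. By \eqref{1.1}$_1$ and \eqref{2.4}, the integrals of $\rho_n$, $b_n$ and $b_n^2$ against a fixed test function of $\xx$ have oscillation in $t$ tending to zero. Along a subsequence, therefore, $\rho_n(t)\rightharpoonup\varrho$, $b_n(t)\rightharpoonup\overline b$ and $b_n^2(t)\rightharpoonup\overline{b^2}$ weakly, uniformly in $t$. The limits do not depend on $t$.

For $k\ge1$, apply \eqref{3.1} with $B(z)=B_1(z/k)$, where $B_1$ increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. By \eqref{2.3}, $\|\vv\|_{L^\infty}\le Ck^{-1/3}$. Hence
\[
\limsup_{n\to\infty}\iint_{\rho_n\ge2k}\theta^2\zeta^2P_n\dd\xx\dd t\le C(\zeta)k^{-1/3}.
\]
So $P_n$ is locally equi-integrable, and we may assume that $P_n\rightharpoonup\overline P$ and $P_nb_n\rightharpoonup\overline{Pb}$ in $L^1_{\rm loc}$. By \eqref{2.7}, $\nabla\overline P=\varrho\nabla\Phi$.

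Now apply \eqref{3.1} with $B=b$. The fields $\nabla\Delta^{-1}(\zeta b_n)$ converge locally uniformly to $\overline\vv=\nabla\Delta^{-1}(\zeta\overline b)$, so
\[
\iint\theta^2\big(\zeta^2\overline{Pb}+\overline P\,\overline\vv\cdot\nabla\zeta+\zeta\varrho\nabla\Phi\cdot\overline\vv\big)\dd\xx\dd t=0 .
\]
Testing $\nabla\overline P=\varrho\nabla\Phi$ with $\theta^2\zeta\overline\vv$ gives the same identity with $\overline P\,\overline b$ in place of $\overline{Pb}$. Consequently,
\[
\iint\theta^2\zeta^2\frac{(P_n-\overline P)^2}{(1+P_n)(1+\overline P)}\dd\xx\dd t
=\iint\theta^2\zeta^2(P_n-\overline P)\Big(b_n-\frac{\overline P}{1+\overline P}\Big)\dd\xx\dd t\to0 .
\]
Thus $P_n\to\overline P$ locally in measure, and hence in $L^1_{\rm loc}$. This gives $\overline P=\varrho^\gamma$, $\overline b=b(\varrho)$ and $\overline{b^2}=b(\varrho)^2$. It follows that $b_n(t)\to b(\varrho)$ in $L^2(K)$, uniformly in $t$. Since $b$ is strictly increasing and $\rho_n$ is bounded in $L^\gamma$, we conclude that $\rho_n(t)\to\varrho$ in $L^1(K)$, uniformly in $t$.
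\end{proof}

We next show that, on compact sets far from the planet, the density is controlled by the dissipation.

\begin{Lemma}\label{lem3.3}
There is $R_2$ such that, for every compact set $K\subset\{r\ge R_2\}$,
\begin{align}\label{3.3}
\int_0^\infty\Big(\|\rho\one_K\|_*^2+\int_KPb\dd\xx\Big)\dd t<\infty .
\end{align}
\end{Lemma}
\begin{proof}
Choose $R_2\ge R_1+2$ so large that the following holds whenever $|\xx_0|\ge R_2$: the closed ball of radius $2$ about $\xx_0$ lies in $\Omega$, and on it $|\nabla\Phi-g_0\ee|\le g_0/4$, where $\ee=-\xx_0/|\xx_0|$ and $g_0=g|\xx_0|^{-1-a}$. Fix such a point $\xx_0$; the constants in this proof may depend on it.

For $t_0>2$ and $1\le s\le2$, let $K_s=\{|\xx-\xx_0|\le s\}$ and $I_s=[t_0-s,t_0+s]$. Define
\[
A(s)=\int_{I_s}\|q\one_{K_s}\|_*^2\dd t,\qquad H(s)=\int_{I_s}\!\int_{K_s}Pb\dd\xx\dd t,\qquad S(s)=\sup_{I_s}\int_{K_s}\rho\dd\xx,
\]
and put $X=A+H$ and $\delta^2=\int_{I_2}D^2\dd t$. By \eqref{2.1} and Lemmas \ref{lem2.4} and \ref{lem3.2}, the quantities $\delta$, $S(2)$ and $X(2)$ tend to zero as $t_0\to\infty$. We assume that they are at most $1$, and claim that
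\begin{align}\label{3.4}
X(1)\le C\delta^2\quad\text{for all large }t_0 .
\end{align}

Let $1\le s<s'\le2$ and $d=s'-s$. Take cutoffs $\theta,\zeta$ equal to $1$ on $I_s,K_s$ and supported in $I_{s'},K_{s'}$, with derivatives bounded by $C/d$.

\emph{Step 1: the mass.} By \eqref{2.2}, $|\frac{\mathrm d}{\mathrm dt}\int\zeta\rho\dd\xx|\le Cd^{-1}D$. Estimating the time average of $\int\zeta\rho\dd\xx$ by \eqref{3.2} and \eqref{2.9}, we obtain
\begin{align}\label{3.5}
S(s)\le Cd^{-1}\big(\delta+X(s')^{1/2}\big).
\end{align}

\emph{Step 2: the pressure.} Use \eqref{3.1} with $B=b$. By \eqref{2.3}, $\|\vv\|_{L^\infty}\le CS(s')^{1/3}$ on $I_{s'}$. So \eqref{3.2} and \eqref{2.8} give
\[
\int\big(P|\nabla\zeta|+\zeta\rho|\nabla\Phi|\big)|\vv|\dd\xx
\le Cd^{-1}\Big(\|q\one_{K_{s'}}\|_*\|\zeta b\|_{L^2}+S(s')^{1/3}\int_{K_{s'}}Pb\dd\xx\Big).
\]
Since $\|\zeta b\|_{L^2}^2\le\int\zeta^2Pb\dd\xx$, Young's inequality yields
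\begin{align}\label{3.6}
H(s)\le Cd^{-2}\big(\delta^2+A(s')+S(s')^{1/3}H(s')\big).
\end{align}

\emph{Step 3: the weight of the gas.} Let $Z=\mathcal S(\zeta q\ee)$ and $\phi=\theta^2\zeta Z$. Then $\divv\phi=\theta^2Z\cdot\nabla\zeta$. By Lemmas \ref{lem2.1} and \ref{lem2.3},
\[
\|\nabla\phi\|_{L^2}+\|\phi_t\|_{L^6}\le Cd^{-1}\big(\theta\|\zeta q\|_*+D\big),\qquad\|\nabla\phi\|_{L^m}\le Cd^{-1},
\]
and, because $\rho\ge q$,
\[
\int\zeta\rho\nabla\Phi\cdot Z\dd\xx\ge\frac{g_0}4\|\zeta q\|_*^2 .
\]
From $P=b+Pb$ and \eqref{2.3} we have
\[
\int_{K_{s'}}P|Z|\dd\xx\le C\|b\|_{L^{6/5}(K_{s'})}\|\zeta q\|_*+CS(s')^{2/3}\int_{K_{s'}}Pb\dd\xx .
\]
We interpolate $b^{1/\gamma}$ between $L^1$ and $L^{2\gamma}$. With $\vartheta=\frac{6\gamma-5}{6\gamma-3}$ and $\varsigma=(\gamma-1)(1-\vartheta)\in(0,\frac13)$, and with all norms taken on $K_{s'}$,
\[
\|b\|_{L^{6/5}}\le\|b^{1/\gamma}\|_{L^1}^{\gamma(1-\vartheta)}\|b\|_{L^2}^{\vartheta}
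\le CS(s')^{\varsigma}\big(\|q\one_{K_{s'}}\|_*+\|b\|_{L^2}\big).
\]
Here we used \eqref{3.2} and \eqref{2.9}. Inserting these bounds in \eqref{2.7} gives
\begin{align}\label{3.7}
A(s)\le Cd^{-2}\big(\delta^2+S(s')^\varsigma X(s')\big).
\end{align}

\emph{Step 4: iteration.} Divide $[s,s']$ into three equal parts and apply \eqref{3.6}, \eqref{3.7} and \eqref{3.5} on them in turn. With Young's inequality this gives
\begin{align}\label{3.8}
X(s)\le C_1d^{-5}\big(\delta^2+X(s')^{1+\varsigma/2}\big).
\end{align}
Suppose that $X(3/2)^{1+\varsigma/2}>\delta^2$. The numbers $X_k=X(3/2+2^{-k-1})$, $k\ge0$, then satisfy
\[
X_{k+1}\le2C_12^{5(k+2)}X_k^{1+\varsigma/2}.
\]
For large $t_0$, the first term $X_0=X(2)$ is so small that this recursion forces $X_k\to0$. Hence $X(3/2)=0$, a contradiction. Thus $X(3/2)^{1+\varsigma/2}\le\delta^2$, and \eqref{3.8} with $s=1$, $s'=3/2$ proves \eqref{3.4}.

Finally, $\rho\le2q+\rho\one_{\rho>1}$, and
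\[
\|\rho\one_{\rho>1}\|_{L^{6/5}(K_1)}^2\le\Big(2\int_{K_1}Pb\dd\xx\Big)^{5/3}\le C\int_{K_1}Pb\dd\xx .
\]
We sum \eqref{3.4} over large integers $t_0$ and cover $K$ by finitely many unit balls. The integrand in \eqref{3.3} is bounded in time by \eqref{2.1}, so the initial interval causes no difficulty.
\end{proof}

\subsection{Weighted estimates for the Lam\'e system}

The results of this subsection do not involve time. The first is the positivity property announced in the introduction.

\begin{Lemma}\label{lem3.4}
Let $0\le\alpha<1$, and let the scalar function $k\in L^{6/5}(\R^3)$ vanish in $B_1$. Then
\begin{align}\label{3.9}
\int r^{-\alpha}k\,\om\cdot\mathcal S(k\om)\dd\xx\ge0 .
\end{align}
\end{Lemma}
\begin{proof}
By density we may take $k\in C_c^\infty(\{r>1\})$. Let $W=\mathcal S(k\om)$ and $v=\xx\cdot W$. Apply $\xx\cdot\operatorname{curl}\operatorname{curl}$ to the Stokes system. Since $\divv W=0$, we have $\xx\cdot\Delta^2W=\Delta^2v$. Also, $\xx\cdot\operatorname{curl}\operatorname{curl}(\varphi\xx)=-\Delta_{\mathbb S^2}\varphi$ for every smooth $\varphi$. Hence
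\[
\Delta^2v=-\Delta_{\mathbb S^2}(k/r).
\]
Let $v_Y(r)$ and $k_Y(r)$ be the coefficients of $v$ and $k$ in a real orthonormal basis of spherical harmonics $Y$. The integral in \eqref{3.9} equals
\[
\sum_Y\int_0^\infty r^{1-\alpha}k_Yv_Y\dd r .
\]
The term of degree zero vanishes, because $W$ has zero flux through spheres.

Let $Y$ have degree $\ell\ge1$. A direct computation gives
\[
\Delta^2(r^{1/2+z}Y)=\Sigma_\ell(z)\,r^{z-7/2}Y,\qquad
\Sigma_\ell(z)=\big(z^2-(\ell-\tfrac12)^2\big)\big(z^2-(\ell+\tfrac32)^2\big).
\]
Write $v_Y(r)=r^{(1+\alpha)/2}y(\ln r)$. Since $(r\partial_r)^jv=O(\min(r,1))$ for each $j$ and $\alpha<1$, the function $y$ and its derivatives decay exponentially at $\pm\infty$. By Plancherel's theorem, with the unitary Fourier transform,
\[
\ell(\ell+1)\int_0^\infty r^{1-\alpha}k_Yv_Y\dd r
=\int_\R y\,\Sigma_\ell\big(\tfrac\alpha2+\partial_s\big)y\dd s
=\int_\R\operatorname{Re}\Sigma_\ell\big(\tfrac\alpha2+i\xi\big)|\hat y(\xi)|^2\dd\xi .
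\]
It remains to observe that
\begin{align}\label{3.10}
\operatorname{Re}\Sigma_\ell\big(\tfrac\alpha2+i\xi\big)
=\Big(\xi^2+(\ell-\tfrac12)^2-\tfrac{\alpha^2}4\Big)\Big(\xi^2+(\ell+\tfrac32)^2-\tfrac{\alpha^2}4\Big)-\alpha^2\xi^2\ge5\xi^2 ,
\end{align}
because the first factor is at least $\xi^2$ and the second is at least $6$.
\end{proof}

\begin{Remark}\label{rem3}
For $\ell=1$ and $\xi=0$, the symbol in \eqref{3.10} changes sign at $\alpha=1$. We need $\alpha$ to approach the exponent $a$ of \eqref{1.5}, and this is the reason for the restriction $a\le1$.
\end{Remark}

We now decrease $\sigma$ in \eqref{1.5} so that $\sigma\le a/2$ and
\begin{align}\label{3.11}
\tau:=\frac{a+\sigma}{\gamma-1}\quad\text{satisfies}\quad\tau\gamma\le2+a-2\sigma,\qquad\tau\big(\gamma-\tfrac23\big)\le1+a-2\sigma .
\end{align}
This is possible because $a/(\gamma-1)<2$. We let
\[
0<\eps\le\sigma/2,\qquad\alpha=a-\eps,
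\]
and we introduce a large radius $R\ge2$. \emph{For the rest of this section no constant depends on $\eps$, and only those written $C_R$ depend on $R$.}

\begin{Lemma}\label{lem3.5}
Let $h,p\in L^1\cap L^\infty$ be supported in $\{r\ge2R\}$, with $0\le p\le C_0r^{1-\sigma}h$. Define
\[
U=(-\Delta)^{-1}(-h\om-\nabla p),\qquad V=\mathcal L^{-1}(-h\om-\nabla p),\qquad
\cN^2=\int r^{-\alpha}|\nabla U|^2\dd\xx+\alpha|U(0)|^2 .
\]
If $R$ is large enough, depending only on $C_0,a,\sigma$, then
\begin{gather}
\|h\one_{L\le r\le2L}\|_*\le CL^{\alpha/2}\cN\quad(L\ge R),\label{3.12}\\
\|V\|_{H^1(B_{6R})}\le C_R\cN,\qquad\int r^{-\alpha-\sigma}h\,(|U|+|V|)\dd\xx\le CR^{-\sigma/2}\cN^2,\label{3.13}\\
\mathcal M:=\int r^{-\alpha}\big(-h\,\om\cdot V+p\divv V\big)\dd\xx\ge\frac1{2\nu}\cN^2 .\label{3.14}
\end{gather}
\end{Lemma}
\begin{proof}
Put $W=\mathcal PU=-\mathcal S(h\om)$, so that $V=\frac1\nu U+(\frac1\mu-\frac1\nu)W$.

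\emph{Step 1: proof of \eqref{3.12}.} For $|\yy|\ge R$, let $K_\yy$ and $K'_\yy$ be the balls about $\yy$ of radii $|\yy|/16$ and $|\yy|/8$. On $K_\yy'$ we have $|\om-\ee|\le\frac14$, where $\ee=\yy/|\yy|$. Take $\chi\in C_c^\infty(K'_\yy)$ with $0\le\chi\le1$, $\chi=1$ on $K_\yy$ and $|\nabla\chi|\le C/|\yy|$, and let $Z=\mathcal S(\chi h\ee)$. Testing the equation for $U$ with $\chi Z$, and using Lemma \ref{lem2.3} and \eqref{2.8}, we find
\begin{align*}
\tfrac14\|\chi h\|_*^2&\le\int\chi h\,\om\cdot Z\dd\xx=-\int\nabla U:\nabla(\chi Z)\dd\xx+\int p\,Z\cdot\nabla\chi\dd\xx\\
&\le C\big(|\yy|^{\alpha/2}\cN+|\yy|^{-\sigma}\|h\one_{K'_\yy}\|_*\big)\|\chi h\|_* .
\end{align*}
The number $\mathcal A=\sup_{|\yy|\ge R}|\yy|^{-\alpha/2}\|h\one_{K_\yy}\|_*$ is finite. The set $K'_\yy\cap\supp h$ is covered by a bounded number of balls $K_{\yy'}$, with $|\yy'|\ge R$ comparable to $|\yy|$. Therefore $\mathcal A\le C\cN+CR^{-\sigma}\mathcal A$. For large $R$ we get $\mathcal A\le C\cN$, and \eqref{3.12} follows by another covering.

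\emph{Step 2: proof of \eqref{3.13}.} Calder\'on--Zygmund operators are bounded on $L^2(r^{-\alpha}\dd\xx)$, uniformly for $0\le\alpha\le1$ (Stein \cite{Stein}). Hence $\int r^{-\alpha}|\nabla W|^2\dd\xx\le C\cN^2$. We claim that, for $Z\in\{U,W\}$ and $L\ge2$,
\begin{align}\label{3.15}
\|\nabla Z\|_{L^2(B_L)}+L^{-1}\|Z\|_{L^2(B_L)}\le CL^{a/2}(\ln L)\,\cN .
\end{align}
The bound on the gradient is clear. If $a<1$, the bound on $Z$ follows from Hardy's inequality
\[
\int r^{-\alpha-2}|Z|^2\dd\xx\le\frac4{(1-\alpha)^2}\int r^{-\alpha}|\nabla Z|^2\dd\xx .
\]

If $a=1$, this constant is not uniform in $\eps$, and we use the value at the origin instead. The Oseen tensor maps $\om$ to $\om/(4\pi r)$, so
\[
W(0)=-\int\frac{h\om}{4\pi r}\dd\xx,\qquad U(0)=W(0)+\int p\,\nabla\frac1{4\pi r}\dd\xx .
\]
By \eqref{2.9} and \eqref{3.12}, $\int_{L\le r\le2L}h\dd\xx\le CL\cN$. Summing over dyadic shells gives
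\[
\int pr^{-2}\dd\xx\le C_0\int r^{-1-\sigma}h\dd\xx\le C\cN,
\]
so that $|Z(0)|\le C\cN$. Since $Z$ is biharmonic in $B_2$, we have $\|\nabla Z\|_{L^\infty(B_1)}\le C\|\nabla Z\|_{L^2(B_2)}\le C\cN$. The mean of $Z$ over $B_1$ is therefore at most $C\cN$ in modulus. By Poincar\'e's inequality, its means over $B_L$ and $B_{2L}$ differ by at most $CL^{-1/2}\|\nabla Z\|_{L^2(B_{2L})}\le C\cN$. Summing these differences and using Poincar\'e's inequality once more proves \eqref{3.15}.

The first bound in \eqref{3.13} follows at once. For the second, \eqref{2.9}, \eqref{3.12} and \eqref{3.15} give
\[
\int r^{-\alpha-\sigma}h|Z|\dd\xx\le C\cN^2\sum_{L=2^jR,\ j\ge1}L^{\eps/2-\sigma}\ln L\le CR^{-\sigma/2}\cN^2 .
\]

\emph{Step 3: proof of \eqref{3.14}.} Test the equation for $U$ with $r^{-\alpha}U$. This is allowed because $U$ is harmonic near the origin and $\alpha<1$. We obtain
\[
\int\big(-r^{-\alpha}h\,\om\cdot U+p\divv(r^{-\alpha}U)\big)\dd\xx
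=\int r^{-\alpha}|\nabla U|^2\dd\xx+\frac{\alpha(1-\alpha)}2\int r^{-\alpha-2}|U|^2\dd\xx .
\]
As $|U|^2$ is subharmonic in $B_1$, the last term is at least $2\pi\alpha|U(0)|^2$. So the right side is at least $\cN^2$. The contribution of $W$ to $\mathcal M$ is nonnegative, by $\divv W=0$, $\nu>\mu$ and Lemma \ref{lem3.4}. Hence, by \eqref{3.13},
\[
\nu\mathcal M\ge\cN^2-\int r^{-\alpha-1}p|U|\dd\xx\ge\big(1-CR^{-\sigma/2}\big)\cN^2,
\]
and \eqref{3.14} holds for large $R$.
\end{proof}

\subsection{The Lyapunov functional}

Fix smooth nondecreasing functions $\beta$ and $\Lambda$ on $(0,\infty)$ such that
\begin{align*}
&\beta(z)\le z,&&\beta(z)=z\ \ (z\le1),&&\beta(z)=2\ \ (z\ge3),\\
&\Lambda(s)\le s^\gamma,&&\Lambda(s)=s^\gamma\ \ (s\le1),&&\Lambda(s)=s^{2/3}\ \ (s\ge2).
\end{align*}
For $r\ge1$ let $\kappa=r^{-\tau}$, so that $\kappa^{\gamma-1}=r^{-a-\sigma}$. We define a truncated pressure and its internal energy by
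\[
\tP(r,z)=\kappa^\gamma\Lambda\Big(\frac{\beta(z)}\kappa\Big),\qquad\tG(r,z)=z\int_0^z\frac{\tP(r,s)}{s^2}\dd s .
\]
Then $z\tG_z-\tG=\tP$ and $0\le\tP\le z^\gamma$. Moreover,
\begin{align}\label{3.16}
\tP=z^\gamma\ \text{ if }z\le\kappa,\qquad\tP\le\tfrac12z^\gamma\ \text{ if }\beta(z)\ge3\kappa .
\end{align}
We have $\Lambda(s)\le Cs$, $|s\Lambda'|+|s^2\Lambda''|\le C\Lambda$ and $\int_0^\infty\Lambda(s)s^{-2}\dd s<\infty$. It follows that, for $j=0,1,2$,
\begin{align}\label{3.17}
|r^j\partial_r^j\tP|+|z\tP_z|\le Cr^{-a-\sigma}\beta(z),\qquad|r^j\partial_r^j\tG|\le Cr^{-a-\sigma}z .
\end{align}

Let $\eta(r)=\eta_0(r/R)$, where $\eta_0$ is smooth and nondecreasing, with $\eta_0=0$ on $[0,2]$ and $\eta_0=1$ on $[3,\infty)$. Our functional is
\begin{align}\label{3.18}
\Psi(t)=\int\Theta(r,\rho)\dd\xx,\qquad\Theta(r,z)=g\,\psi_\eps(r)z+\eta r^\alpha\tG(r,z),\qquad\psi_\eps(r)=\int_0^r\frac{\eta(s)}{s^{1+\eps}}\dd s .
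\end{align}
We abbreviate $\beta=\beta(\rho)$ and $\tP=\tP(r,\rho)$, and set
\[
h=\Theta_r(r,\beta),\qquad p=\eta r^\alpha\tP .
\]
Since $\eta'\ge0$, \eqref{3.17} shows that, for large $R$,
\begin{gather}
\frac g2\eta r^{-1-\eps}\beta\le h\le Cr^{-1}\beta,\qquad0\le p\le C\eta r^{-\eps-\sigma}\beta\le C_0r^{1-\sigma}h,\label{3.19}\\
\big|r^{-\alpha}h-gr^{-1-a}\beta\big|\le Cr^{-1-a-\sigma}\beta\qquad(r\ge3R).\label{3.20}
\end{gather}
Thus Lemma \ref{lem3.5} applies at each time, and we define $V$, $\cN$ and $\mathcal M$ accordingly. By \eqref{3.17}, Lemma \ref{lem2.1} applies to $h\om$ and $p$ with $\Gamma=1$, so $V$ satisfies \eqref{2.5}. Also
\begin{align}\label{3.21}
\nu\divv V=p+\Xi,\qquad\Xi=\Delta^{-1}\divv(h\om),\qquad|\Xi|\le Cr^{-2}*h\le C .
\end{align}

Let $K=\{R\le r\le3R\}$, with $R\ge R_2$, and define
\[
Y^2=\|\rho\one_K\|_*^2+\int_KPb\dd\xx,\qquad\cG=\int_{r\ge3R}p\,(P-\tP)\dd\xx\ge0 .
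\]
By Lemma \ref{lem3.3}, $Y\in L^2(0,\infty)$. The next lemma shows that $\cG$ controls the region where the pressure has been truncated.

\begin{Lemma}\label{lem3.6}
For large $R$,
\begin{align}\label{3.22}
\int_{r\ge2R,\ \rho>1}r^{-1}P\dd\xx+\int_{r\ge3R}(P-\tP)|\Xi|\dd\xx\le CR^{-\sigma}\cG+C_RY^2 .
\end{align}
\end{Lemma}
\begin{proof}
Suppose that $r\ge3R$ and $\rho>\kappa$. Then $\beta\ge\kappa$ and $p\ge C^{-1}r^\alpha\kappa^{\gamma-2/3}\beta^{2/3}\ge C^{-1}r^\alpha\kappa^\gamma$. By \eqref{3.11},
\begin{align}\label{3.23}
r^{-2}+r^{-1}\beta^{2/3}\le Cr^{-\sigma}p\qquad\text{on }\{r\ge3R,\ \rho>\kappa\}.
\end{align}
Let $E=\{r\ge2R,\ \beta\ge3\kappa\}$. On $E$ we have $P\le2(P-\tP)$ by \eqref{3.16}, and on $E\cap K$ we have $P\le C_RPb$. Hence
\begin{align}\label{3.24}
\int_Er^{-1}\beta^{2/3}P\dd\xx\le CR^{-\sigma}\cG+C_RY^2 .
\end{align}
For large $R$ the set $E$ contains $\{r\ge2R,\ \rho>1\}$, so this bounds the first term in \eqref{3.22}.

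In the second term, only points $\xx$ with $\rho(\xx)>\kappa(\xx)$ contribute. By \eqref{3.19} and \eqref{3.21},
\[
|\Xi(\xx)|\le C\int_{|\yy|\ge2R}\frac{\beta(\yy)}{|\yy|\,|\xx-\yy|^2}\dd\yy .
\]
We split this integral into three parts, with $N=3\cdot2^\tau$. The part where $|\xx-\yy|>|\xx|/2$ is at most $C|\xx|^{-2}$. The part where $|\xx-\yy|\le|\xx|/2$ and $\beta(\yy)\le N\beta(\xx)$ is at most $C|\xx|^{-1}\beta(\xx)^{2/3}$, by \eqref{2.3} and the conservation of mass. By \eqref{3.23}, these two parts contribute at most $CR^{-\sigma}\cG$.

In the remaining part, $|\xx-\yy|\le|\xx|/2$ and $\beta(\yy)>N\beta(\xx)\ge N\kappa(\xx)\ge3\kappa(\yy)$, so $\yy\in E$. Moreover $\beta(\xx)<1$, so $\rho(\xx)=\beta(\xx)<\beta(\yy)$ and
\[
P(\xx)\le\beta(\yy)^{\gamma-1}\min\{\beta(\xx),\beta(\yy)\}.
\]
We integrate first in $\xx$ and use \eqref{2.3} again. The contribution of this part is at most $C\int_E|\yy|^{-1}\beta(\yy)^{\gamma+2/3}\dd\yy$, which is bounded by \eqref{3.24}.
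\end{proof}

We can now prove the main estimate.

\begin{Proposition}\label{prop}
One can fix $R$ so that, for all $0<\eps\le\sigma/2$ and all $t>0$,
\begin{align}\label{3.25}
\Psi(t)+\frac1{8\nu}\int_0^t(\cN^2+\cG)\dd s\le\Psi(0)+C_R .
\end{align}
\end{Proposition}
\begin{proof}
Let $\zeta$ be a smooth cutoff with $\zeta=0$ for $r\le R$ and $\zeta=1$ for $r\ge2R$. Put
\[
\mathcal J=\int\big(P\divv(\zeta V)+\zeta\rho\nabla\Phi\cdot V\big)\dd\xx .
\]

\emph{Step 1: a lower bound for $\mathcal J$.} We compare $\mathcal J$ with $\mathcal M$. Both integrands vanish for $r<R$. Recall that $V$ and $\divv V$ are bounded. By \eqref{3.2}, \eqref{2.9} and \eqref{3.13}, the contribution of $K$ to either integral is at most
\[
C_R\int_K\big((\rho+P)|V|+P|\divv V|\big)\dd\xx\le C_R(Y\cN+Y^2)
\]
in modulus. For $r\ge3R$, the difference of the integrands is
\[
\big(\rho\nabla\Phi+r^{-\alpha}h\om\big)\cdot V+\frac1\nu(P-\tP)(p+\Xi).
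\]
By \eqref{1.5}, \eqref{3.19} and \eqref{3.20},
\[
\big|\rho\nabla\Phi+r^{-\alpha}h\om\big|\le Cr^{-\alpha-\sigma}h+Cr^{-1}P\one_{\rho>1}.
\]
Lemmas \ref{lem3.5} and \ref{lem3.6} therefore give
\[
\mathcal J\ge\Big(\frac1{2\nu}-CR^{-\sigma/2}\Big)\cN^2+\Big(\frac1\nu-CR^{-\sigma}\Big)\cG-C_R(Y\cN+Y^2).
\]
We fix $R$ so large that, after an application of Young's inequality,
\begin{align}\label{3.26}
\mathcal J\ge\frac1{4\nu}(\cN^2+\cG)-C_RY^2 .
\end{align}

\emph{Step 2: the derivative of $\Psi$.} For $z\ge3$ the function $\Theta$ is affine in $z$. It is thus the sum of a function linear in $z$ and a function covered by Lemma \ref{lem2.1}, so \eqref{2.4} holds for $\Theta$. For fixed $\eps$, $\Theta$ is Lipschitz in $z$ uniformly in $r$, and $|\Theta_r|\le Cz/r$. Also $\Theta-z\Theta_z=-\eta r^\alpha\tP$. Hence $\Psi$ is locally absolutely continuous on $[0,\infty)$, and
\begin{align*}
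\Psi'&=\int\big(\Theta_r(r,\rho)\,\om\cdot\uu-p\divv\uu\big)\dd\xx\\
&=-\mathcal B(V,\zeta\uu)+\int\big(\Theta_r(r,\rho)-h\big)\om\cdot\uu\dd\xx .
\end{align*}
Here we used the equation for $V$ and the fact that $\zeta=1$ on the supports of $h$ and $p$.

The function $\Theta_r(r,\rho)-h$ is supported in $\{r\ge2R,\ \rho>1\}$ and bounded by $C\rho/r$. By \eqref{2.1} and \eqref{3.22},
\[
\|\Theta_r(r,\rho)-h\|_{L^{6/5}}^2\le C\Big(\int_{r\ge2R,\ \rho>1}r^{-1}P\dd\xx\Big)^{5/3}\le C_R(\cG+Y^2).
\]
Furthermore, $|\mathcal B(V,\zeta\uu)-\mathcal B(\uu,\zeta V)|\le C_RD\|V\|_{H^1(K)}\le C_RD\cN$. We conclude that
\begin{align}\label{3.27}
\Psi'+\mathcal B(\uu,\zeta V)\le C_RD\big(\cN+\cG^{1/2}+Y\big).
\end{align}

\emph{Step 3: the momentum equation.} Let $0\le\theta\in C_c^\infty(0,\infty)$. The field $\phi=\theta\zeta V$ is admissible in Lemma \ref{lem2.2}. By \eqref{2.1}, \eqref{2.2} and \eqref{2.5}, identity \eqref{2.6} gives
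\[
\Big|\int\theta\big(\mathcal B(\uu,\zeta V)-\mathcal J\big)\dd t\Big|\le C_R\int\theta D^2\dd t+C\int|\theta'|\dd t .
\]
Combining this with \eqref{3.26}, \eqref{3.27} and Young's inequality, we obtain
\[
\int\theta\Big(\Psi'+\frac1{8\nu}(\cN^2+\cG)\Big)\dd t\le C_R\int\theta(D^2+Y^2)\dd t+C\int|\theta'|\dd t .
\]
Now let $\theta$ increase to $\one_{(0,t)}$, with $\int|\theta'|\dd s\le2$. Since $D$ and $Y$ belong to $L^2(0,\infty)$ and do not depend on $\eps$, we arrive at \eqref{3.25}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

The radius $R$ is now fixed as in Proposition \ref{prop}.

{\bf Proof of Theorem \ref{thm1}.}
By \eqref{3.17}, $0\le\eta r^\alpha\tG(r,\rho)\le C\rho$. Hence \eqref{3.25} implies
\begin{align}\label{4.1}
\sup_{t\ge0}\int\rho(t)\,\psi_\eps\dd\xx\le\int\rho_0\,\psi_\eps\dd\xx+C,
\end{align}
with $C$ independent of $\eps$. We have $0\le\eps\psi_\eps\le(1-r^{-\eps})_+$. For $r\ge L_\eps:=3R\cdot2^{1/\eps}$ we also have
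\[
\eps\psi_\eps\ge(3R)^{-\eps}-r^{-\eps}\ge\tfrac12(3R)^{-\eps}.
\]
Multiplying \eqref{4.1} by $\eps$, we find
\[
\sup_{t\ge0}\int_{r\ge L_\eps}\rho(t)\dd\xx\le2(3R)^\eps\Big(\int\rho_0\,(1-r^{-\eps})_+\dd\xx+C\eps\Big).
\]
The right side tends to zero as $\eps\to0$, by dominated convergence. This proves \eqref{1.6}.

As $\eps$ decreases to $0$, $\psi_\eps$ increases to a function that differs from $\ln(2+r)$ by a bounded amount. The first bound in \eqref{1.7} thus follows from \eqref{4.1} by monotone convergence.

For the second bound, take $\eps=\sigma/2$ and $R_0=3R$. By \eqref{3.25}, $\cN^2+\cG\in L^1(0,\infty)$. Let $L\ge R_0$. From \eqref{3.19}, \eqref{2.9} and \eqref{3.12} we get $\int_{R_0\le r\le L}\beta\dd\xx\le CL^3\cN$. From \eqref{3.22} we get
\[
\int_{R_0\le r\le L,\ \rho>1}\rho\dd\xx\le CL(\cG+Y^2).
\]
The mass in $\{r\ge L\}$ is at most $C/\ln L$, by the first bound in \eqref{1.7}. Hence, for $t\ge1$,
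\[
\frac1t\int_0^t\!\!\int_{r\ge R_0}\rho\dd\xx\dd s\le CL^3t^{-1/2}+\frac C{\ln L}.
\]
The choice $L=R_0t^{1/12}$ completes the proof. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm2}.}
Let $t_n\to\infty$. By Lemma \ref{lem3.2}, a subsequence of $\rho(t_n)$ converges in $L^1_{\rm loc}(\Omega)$ to a hydrostatic state $\varrho$. The bound in $L^\gamma$ prevents concentration near $\partial\Omega$, and \eqref{1.6} prevents escape to infinity. So the convergence holds in $L^1(\Omega)$, and $\varrho$ has mass $M$.

If the upper level sets of $\Phi$ are connected or empty, Lemma \ref{lem2.4} gives $\varrho=\rho_M$. The limit then does not depend on the sequence, and $\rho(t)\to\rho_M$ in $L^1(\Omega)$ as $t\to\infty$. Interpolation with \eqref{2.1} yields \eqref{1.8}. \hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, Invent. Math. 218 (2019), 889--977.

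\bibitem{Cha} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.

\bibitem{Des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, Comm. Partial Differential Equations 22 (1997), 977--1008.

\bibitem{DZ} B. Ducomet and A. Zlotnik, Stabilization and stability for the spherically symmetric Navier--Stokes--Poisson system, Appl. Math. Lett. 18 (2005), 1190--1198.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{FP} E. Feireisl and H. Petzeltov\'a, Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow, Arch. Ration. Mech. Anal. 150 (1999), 77--96.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

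\bibitem{KPX} L. Kang, Y. Peng and C. Xiong, Nonlinearly exponential stability for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces, arXiv:2506.23807.

\bibitem{LiXin} J. Li and Z. Xin, Global well-posedness and large time asymptotic behavior of classical solutions to the compressible Navier--Stokes equations with vacuum, Ann. PDE 5 (2019), Paper No. 7.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, On nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem, Adv. Math. 291 (2016), 90--182.

\bibitem{MOM} \v S. Matu\v s\r u-Ne\v casov\'a, M. Okada and T. Makino, Free boundary problem for the equation of spherically symmetric motion of viscous gas III, Japan J. Indust. Appl. Math. 14 (1997), 199--213.

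\bibitem{MM} S. Mayboroda and V. Maz'ya, Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation, Invent. Math. 175 (2009), 287--334.

\bibitem{NWZ} J. Ni, L. Wang and Z. Zhang, Compressible Navier--Stokes equations with a potential force: global well-posedness and optimal time-decay rates for arbitrarily large $L^2$ initial data, arXiv:2608.00465.

\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, Stabilization of weak solutions to compressible Navier--Stokes equations, J. Math. Kyoto Univ. 40 (2000), 217--245.

\bibitem{NSbook} A. Novotn\'y and I. Stra\v skraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.

\bibitem{PSW} Y. Peng, X. Shi and Y. Wu, Exponential decay for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations in 3D bounded domains, Indiana Univ. Math. J. 70 (2021); see also arXiv:1805.06352.

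\bibitem{SX} X. Song and C. Xiong, Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces, arXiv:2610.35320.

\bibitem{Stein} E. M. Stein, Note on singular integrals, Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem{WZ} G. Wu and X. Zhong, Long-time behavior to the 3D isentropic compressible Navier--Stokes equations, arXiv:2407.17439.

\end{thebibliography}
\end{document}
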